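\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Nn}{\mathcal N}
\DeclareMathOperator{\dist}{dist}

\title{Generic uniqueness of Steiner trees in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in every connected complete Riemannian manifold of dimension $d\ge2$, and in particular in $\R^d$, the configurations of $n\ge4$ points with more than one Steiner tree form a set of Hausdorff dimension exactly $nd-1$. The closure of this set has the same dimension. The dimension was previously known for the Euclidean plane, while in $\R^3$ it was open whether the set has measure zero. The proof rests on a rigidity theorem: a Steiner tree is determined by the sums of the directions of its edges at the terminals.

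We also treat locally minimal trees in $\R^d$, $d\geq 3$. Two of them can have equal lengths only on a set of configurations of dimension $nd-1$. Rigidity, however, fails for them: we construct two distinct full locally minimal trees in $\R^3$ that coincide near all their terminals.
\end{abstract}

\section{Introduction}

Let $M$ be a connected complete $C^\infty$ Riemannian manifold without boundary, of dimension $d\ge2$. This paper is about the number of solutions of the Steiner problem in $M$.

\begin{problem}\label{problem}
Given $n\ge2$ distinct points $P=(p_1,\dots,p_n)$ of $M$, minimize the one-dimensional Hausdorff measure $\HH^1(S)$ over all compact connected sets $S\subset M$ that contain these points.
\end{problem}

The points $p_i$ are the \textit{terminals}, a minimizer is a \textit{Steiner tree}, and we write $L(P)$ for the minimum. Steiner trees exist, and each of them has the following properties, see~\cite{ITbook,PS}.
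\begin{itemize}
\item[(S1)] $S$ is a finite embedded tree with geodesic edges. It contains $P$, and all its leaves are terminals.
\item[(S2)] For $x\in S$ let $D_S(x)\subset T_xM$ be the set of unit vectors along which $S$ leaves $x$. The angle between any two of these vectors is at least $2\pi/3$.
\item[(S3)] The vector $\eta_S(x):=\sum_{a\in D_S(x)}a$ is zero unless $x$ is a terminal.
\end{itemize}
By (S2) the set $D_S(x)$ has at most three elements. If it has three, then their sum is zero and all three angles equal $2\pi/3$. The vertices of $S$ are the terminals and the other points of degree three, which are called \textit{Steiner points}. Any set satisfying (S1)--(S3) is a \textit{locally minimal tree}. It is \textit{full} if every terminal is a leaf.

Let $\PP\subset M^n$ be the open set of $n$-tuples of distinct points. A configuration with two or more Steiner trees is \textit{ambiguous}, and $\Aa\subset\PP$ stands for the set of such configurations. The vertices of a square give the standard example.

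For $M=\R^2$, Ivanov and Tuzhilin~\cite{IT} showed that $\Aa$ is nowhere dense. Edelsbrunner and Strelkova~\cite{ES} pointed out that it was not known, in any $\R^d$, whether $\Aa$ has measure zero. Basok, Cherkashin, Rastegaev and Teplitskaya~\cite{BCRT} settled the planar case by proving that $\Aa$ has Hausdorff dimension $2n-1$ for $n\geq4$. Higher dimensions remained open, see~\cite[Question~2.2]{Tep} and~\cite[Section~6]{Cher}. So did the question for Riemannian manifolds, which goes back to~\cite{EIK}; for analytic metrics, \cite{BCRT} gives a conditional dichotomy that allows exceptional sets with non-empty interior. Our main result covers all these cases.

\begin{theo}\label{main}
Let $M$ be a connected complete Riemannian manifold of dimension $d\ge2$, and let $n\ge4$. Then both the set $\Aa$ of ambiguous configurations and its closure in $\PP$ have Hausdorff dimension $nd-1$. Moreover, $\HH^{nd-1}(\Aa)>0$, and $\Aa$ is covered by countably many Lipschitz hypersurfaces.
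\end{theo}

In particular, the Steiner tree is unique on an open dense set of configurations of full measure. The upper bounds hold for all $n\ge2$; for $n=2$ they are known facts about the cut locus, cf.~\cite{ItohTanaka}. The covering by hypersurfaces extends to smooth strictly convex norms and to reversible Finsler metrics (Proposition~\ref{finsler}).

\subsection{Directions at the terminals}

Two trees are \textit{codirected} if they coincide in a neighborhood of the terminals. As in~\cite{IT,BCRT}, the first variation of length reduces generic uniqueness to a statement about such pairs. In the plane, codirected Steiner trees coincide~\cite{IT}. Oblakov~\cite{Obl} extended this to locally minimal trees, and Cherkashin~\cite{Cher} recently gave a short proof of his theorem. These arguments are planar. Whether distinct Steiner trees in $\R^d$, $d\ge3$, can be codirected is asked in~\cite[Question~2.1]{Tep} and in~\cite[Section~6.1]{Cher}. We prove that they cannot, in any manifold and under a weaker hypothesis.

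\begin{theo}\label{rigidity}
Let $S_1$ and $S_2$ be Steiner trees for the same configuration $P$ in $M$. If $\eta_{S_1}(p_i)=\eta_{S_2}(p_i)$ for all $i$ with at most one exception, then $S_1=S_2$.
\end{theo}

Two meridians of a sphere show that two exceptions cannot be allowed. Like~\cite{Obl,Cher}, we work with the symmetric difference of the two trees, but we use global minimality in place of planarity. A determinant argument gives many ways to reassemble the symmetric difference into two new Steiner trees. Under the hypothesis of the theorem, one of these trees would violate (S2).

\subsection{Locally minimal trees in $\R^d$}

It is also proved in~\cite{BCRT} that planar configurations with two locally minimal trees of equal length form a set of dimension at most $2n-1$. The same paper shows that this fails on a certain flat surface, so Theorem~\ref{main} has no analogue for locally minimal trees in general manifolds. It does have one in every Euclidean space.

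\begin{theo}\label{local}
Let $d\ge3$ and $n\ge4$. The set of $n$-point configurations in $\R^d$ that admit two distinct locally minimal trees of equal length has Hausdorff dimension $nd-1$.
\end{theo}

The planar proof relies on Oblakov's theorem, whose validity in higher dimensions was left open in~\cite{ES} and~\cite[Question~2]{Cher}. It turns out to be false there.

\begin{theo}\label{example}
There is a configuration of $26$ points in $\R^3$ with two distinct codirected full locally minimal trees.
\end{theo}

\textbf{Structure of the paper.} Section~\ref{sec:rigidity} contains the exchange argument and the proof of Theorem~\ref{rigidity}. Theorem~\ref{main} is deduced from it in Section~\ref{sec:main}. Section~\ref{sec:finsler} deals with norms and Finsler metrics. Theorems~\ref{local} and~\ref{example} are proved in Section~\ref{sec:local}.

\section{Rigidity of Steiner trees}\label{sec:rigidity}

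\subsection{An exchange property of hypertrees}

Let $V$ be a set of $m\ge2$ vertices. A \textit{hypergraph} on $V$ is a finite family of \textit{hyperedges} $K$, each with a vertex set $V(K)\subset V$ of size at least two. Different hyperedges may have the same vertex set. The hypergraph is \textit{connected} if the bipartite incidence graph between $V$ and the hyperedges is connected, and it is a \textit{hypertree} if this graph is a tree. Counting the edges of the incidence graph gives $\sum_K(|V(K)|-1)=m-1$ for a hypertree.

Fix two hypertrees $\Ee_1,\Ee_2$ on $V$, and put $\Ee=\Ee_1\sqcup\Ee_2$ and $c=|\Ee|$. Let $\Ee(v)\subset\Ee$ be the set of hyperedges containing $v$, and $\deg v=|\Ee(v)|$. Then
\begin{equation}\label{eq:degrees}
\sum_{v\in V}\deg v=\sum_{K\in\Ee}|V(K)|=c+2(m-1).
\end{equation}
A sign vector $\sigma\in\{\pm1\}^{\Ee}$ is \textit{admissible} if both $\{K:\sigma_K=1\}$ and $\{K:\sigma_K=-1\}$ are connected hypergraphs on $V$. The partition $\Ee_1\sqcup\Ee_2$ gives one admissible vector.

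\begin{lemma}\label{lem:many}
There are at least $2^{c-m+1}$ admissible vectors.
\end{lemma}

For ordinary trees this follows from the multiple exchange property of matroid bases~\cite{Greene}. Hypertrees are not the bases of a matroid, and we use instead the standard bound on the support of a polynomial on the cube, cf.~\cite{AF}.

\begin{proof}
Let $W\subset\R^V$ be the space of vectors with zero sum of coordinates, and let $W_K\subset W$ consist of the vectors supported on $V(K)$. A subfamily of $\Ee$ is connected if and only if its spaces $W_K$ span $W$. For $\sigma\in\R^{\Ee}$ consider the linear map
\[
\Phi_\sigma\colon\bigoplus_{K\in\Ee}W_K\to W\oplus W,\qquad (w_K)\mapsto\Bigl(\sum_Kw_K,\ \sum_K\sigma_Kw_K\Bigr).
\]
Both spaces have dimension $2(m-1)$. Fix bases in them and put $f(\sigma)=\det\Phi_\sigma$. Only $m-1$ rows of the matrix depend on $\sigma$, and they do so linearly, so $\deg f\le m-1$.

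If $\sigma$ is a sign vector, then the half-sum and the half-difference of the two components of $\Phi_\sigma$ are $\sum_{\sigma_K=1}w_K$ and $\sum_{\sigma_K=-1}w_K$. Hence $\Phi_\sigma$ is onto, that is $f(\sigma)\ne0$, exactly when $\sigma$ is admissible.

Using $\sigma_K^2=1$, replace $f$ by a multilinear polynomial of degree at most $m-1$ with the same values on sign vectors. It is non-zero because an admissible vector exists. Let $J$ be the set of variables in one of its monomials of top degree. Whatever signs are substituted for the variables outside $J$, this monomial keeps its coefficient, so some choice of signs on $J$ gives $f\ne0$. This produces at least $2^{c-|J|}\ge2^{c-m+1}$ admissible vectors.
\end{proof}

Let $\Lambda\subset\R^{\Ee}$ be the linear span of the admissible vectors, and let $\Lambda_v$ be its projection to $\R^{\Ee(v)}$. Call a vertex $v$ \textit{rigid} if $\dim\Lambda_v\le\deg v-2$. In other words, all admissible vectors satisfy two independent homogeneous linear equations in the variables $\sigma_K$, $K\in\Ee(v)$.

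\begin{lemma}\label{lem:nonrigid}
At least two vertices are not rigid.
\end{lemma}

\begin{proof}
Suppose that all vertices other than some $v_0$ are rigid. Join two vertices of $V\setminus\{v_0\}$ if they lie in a common hyperedge, and let $s\ge1$ be the number of components of the resulting graph. For $K\in\Ee(v_0)$ the set $V(K)\setminus\{v_0\}$ lies in a single component. Each component arises in this way from at least two hyperedges: pick a vertex $w$ in it, and take the first hyperedge on the path from $v_0$ to $w$ in each of the two hypertrees. Thus $\deg v_0\ge2s$.

Order the vertices of $V\setminus\{v_0\}$ as $v_1,\dots,v_{m-1}$ so that all but $s$ of them share a hyperedge with an earlier vertex of this list. Let $\Lambda^k$ be the subspace of vectors in $\Lambda$ that vanish on $\Ee(v_1)\cup\dots\cup\Ee(v_k)$. Then $\Lambda^0=\Lambda$, and $\Lambda^{m-1}=0$ since every hyperedge has a vertex other than $v_0$.

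The difference $\dim\Lambda^{k-1}-\dim\Lambda^k$ is the dimension of the image of $\Lambda^{k-1}$ in $\Lambda_{v_k}$, so it is at most $\deg v_k-2$. If $v_k$ shares a hyperedge $K$ with an earlier vertex, then this image lies in $\{\sigma_K=0\}$, whereas $\Lambda_{v_k}$ contains a sign vector. In that case the difference is at most $\deg v_k-3$. By~\eqref{eq:degrees},
\[
\dim\Lambda\le s+\sum_{v\ne v_0}(\deg v-3)=c-m+1+s-\deg v_0<c-m+1.
\]
A subspace of dimension $r$ projects injectively to some $r$ coordinates, so it contains at most $2^r$ sign vectors. This contradicts Lemma~\ref{lem:many}.
\end{proof}

\subsection{The hypertrees of a pair of Steiner trees}\label{subsec:pieces}

Let $S_1\ne S_2$ be Steiner trees for $P$. Near any of its points each tree is a finite union of radial geodesics, and short radial geodesics with different directions meet only at the center. By compactness, $S_1\cup S_2$ is therefore a finite graph with geodesic edges, in which $S_1$, $S_2$ and $I:=S_1\cap S_2$ are subgraphs. Note that $P\subset I$.

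Let $C_v$, $v\in V$, be the connected components of $I$; some of them may be single points. Let $\Ee_j$ be the set of connected components of $S_j\setminus I$. We call the elements of $\Ee=\Ee_1\sqcup\Ee_2$ \textit{pieces}, and we let $V(K)$ be the set of those $v$ for which $C_v$ meets the closure of the piece $K$.

\begin{lemma}\label{lem:pieces}
We have $|V|\ge2$, and $\Ee_1,\Ee_2$ are hypertrees on $V$. Furthermore:
\begin{enumerate}
\item[(i)] Each $C_v$ contains a point $y$ with $D_{S_1}(y)\ne D_{S_2}(y)$. Every vector $a\in D_{S_1}(y)\mathbin\triangle D_{S_2}(y)$ points into a piece $K(a)\in\Ee(v)$, and different vectors point into different pieces.
\item[(ii)] For every admissible $\sigma$, both sets $S^\pm=I\cup\bigcup_{\sigma_K=\pm1}K$ are Steiner trees for $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected subset of $S_j$ containing all the leaves is the whole of $S_j$. So if $I$ were connected, we would have $S_1=I=S_2$. Hence $|V|\geq2$.

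The sets $C_v$ and the pieces from $\Ee_j$ partition the tree $S_j$ into connected sets, so their incidence graph is connected. A cycle in this graph would give a cycle in $S_j$, and so would two edges of one piece issuing from the same $C_v$. A piece with $|V(K)|=1$ would thus be attached to $I$ by a single edge and would contain a leaf of $S_j$. This is impossible, since the leaves lie in $I$. Hence $\Ee_j$ is a hypertree. For (i) take any point of $C_v$ from which a piece issues.

The sets $S^\pm$ are compact and contain $P$. They are connected because $\sigma$ is admissible. So each has length at least $L(P)$. Since $\HH^1(S^+)+\HH^1(S^-)=\HH^1(S_1)+\HH^1(S_2)=2L(P)$, both have length $L(P)$.
\end{proof}

\subsection{Proof of Theorem~\ref{rigidity}}

It remains to see how the equality of the vectors $\eta$ makes a vertex rigid.

\begin{lemma}\label{lem:conflicts}
Let $A\ne B$ be non-empty sets of unit vectors in a Euclidean space, with equal sums, such that within each set all angles are at least $2\pi/3$. Then there are two different pairs $(a,b)\in(A\setminus B)\times(B\setminus A)$ with $\langle a,b\rangle\ge0$.
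\end{lemma}

\begin{proof}
The sets $A'=A\setminus B$ and $B'=B\setminus A$ have the same sum $u$. We may assume $|A'|\ge|B'|$, so $A'\ne\varnothing$.

Suppose that $B'=\varnothing$. Then $A'$ is a non-empty proper subset of $A$ with zero sum. It must consist of two opposite vectors, and $|A|=3$. This is impossible, because all angles in a three-element set equal $2\pi/3$. So $B'\neq\varnothing$. The case $|A'|=|B'|=1$ is also impossible, since $A'$ and $B'$ are disjoint and have equal sums. Hence $|A'|\in\{2,3\}$.

Let $a\in A'$. If $A'=\{a,a'\}$, then $\langle a,u\rangle=1+\langle a,a'\rangle\ge0$. If $|A'|=3$, then $u=0$. In both cases $\sum_{b\in B'}\langle a,b\rangle\ge0$, so $\langle a,b\rangle\ge0$ for some $b\in B'$. Two choices of $a$ give two pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Assume that $S_1\ne S_2$ and use the notation of Section~\ref{subsec:pieces}. Let $C_{v_0}$ be the component containing the exceptional terminal, or any component if there is no exception. Fix $v\ne v_0$ and a point $y\in C_v$ as in Lemma~\ref{lem:pieces}(i). We have $\eta_{S_1}(y)=\eta_{S_2}(y)$, by the hypothesis if $y$ is a terminal and by (S3) otherwise. So Lemma~\ref{lem:conflicts} applies to $A=D_{S_1}(y)$ and $B=D_{S_2}(y)$.

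Let $(a,b)$ be one of the two resulting pairs, and let $\sigma$ be admissible. If $\sigma_{K(a)}=\sigma_{K(b)}$, then one of the Steiner trees $S^\pm$ leaves $y$ in both directions $a$ and $b$. The angle between them is at most $\pi/2$, contrary to (S2). Therefore
\[
\sigma_{K(a)}+\sigma_{K(b)}=0\qquad\text{for every admissible }\sigma.
\]
The two pairs of vectors give two different pairs of pieces in $\Ee(v)$, hence two independent equations. Thus every $v\ne v_0$ is rigid, which contradicts Lemma~\ref{lem:nonrigid}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Supergradients and critical values}

We need two facts from analysis. A vector $\alpha$ is a \textit{supergradient} of a function $f$ at $x$ if $f(y)\le f(x)+\langle\alpha,y-x\rangle+o(|y-x|)$ as $y\to x$. The first fact is well known for concave and semiconcave functions, see~\cite{AAC}, and the usual argument needs no assumption on $f$.

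\begin{lemma}\label{lem:supergradients}
Let $f$ be a real function on an open subset of $\R^N$. The set of points where $f$ has two different supergradients is covered by countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
For each such point $x$ there are distinct $\alpha,\beta\in\mathbb Q^N$ and a rational $\delta>0$ such that
\[
f(y)-f(x)\le\min\{\langle\alpha,y-x\rangle,\langle\beta,y-x\rangle\}+\tfrac14|\alpha-\beta|\,|y-x|\qquad\text{whenever }|y-x|<\delta.
\]
Let $E$ be the set of points $x$ with this property for a fixed triple $(\alpha,\beta,\delta)$. If $x,y\in E$ and $|x-y|<\delta$, we add the inequalities for $(x,y)$ and $(y,x)$ and get $|\langle\alpha-\beta,y-x\rangle|\le\frac12|\alpha-\beta|\,|y-x|$. So every subset of $E$ of diameter less than $\delta$ lies on a Lipschitz graph over $(\alpha-\beta)^\perp$.
\end{proof}

The second fact is Federer's form of Sard's theorem~\cite[3.4.3]{Fed}: the critical values of a $C^k$ map between $N$-dimensional manifolds form a set of zero $\HH^{N-1+1/k}$-measure. For a $C^\infty$ map they therefore form a set of Hausdorff dimension at most $N-1$.

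\subsection{Spaces of stationary networks}\label{subsec:networks}

A \textit{topology} is a finite tree $T$ with all degrees at most three, in which $n$ vertices (terminals) are labelled by $1,\dots,n$ and all other vertices (Steiner points) have degree three. We consider topologies up to isomorphism, so there are finitely many of them.

A \textit{stationary network} of type $T$ is a map $T\to M$ that sends each edge, identified with $[0,1]$, to a non-constant geodesic of constant speed, so that the three unit directions at each Steiner point have zero sum. Self-intersections are allowed. Let $\Rr(T)$ be the set of these networks, and let $\pi_T\colon\Rr(T)\to M^n$ record the positions of the terminals. Every locally minimal tree is an element of $\Rr(T)$ for its own topology $T$.

Root $T$ at terminal $1$. A stationary network is built from the root outwards by the following free choices:
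\begin{itemize}
\item the position of the root;
\item for each edge going out of a terminal, its non-zero initial velocity;
\item for each Steiner point, reached with unit velocity $u$, a unit vector $\xi\perp u$ and the lengths of the two outgoing edges, whose directions are then $\frac12u\pm\frac{\sqrt3}2\xi$.
\end{itemize}
Each choice has $d$ parameters. If there are $k$ Steiner points, then there are $n+k-1$ edges, and $n-k-1$ of them go out of terminals. So there are $1+(n-k-1)+k=n$ choices. As $M$ is complete, this presents $\Rr(T)$ as a tower of smooth fiber bundles. Thus $\Rr(T)$ is a smooth manifold of dimension $nd$, and $\pi_T$ is smooth. Convergence in $\Rr(T)$ means convergence of the initial points and the initial velocities of all edges.

We introduce two exceptional sets. Let $\Sigma\subset M^n$ be the union over all $T$ of the critical values of $\pi_T$ and of the $\pi_T$-images of the networks in which two edges meet at some terminal at an angle of exactly $2\pi/3$. Let $\Nn\subset\PP$ be the set of configurations having a Steiner tree with a terminal of degree three.

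\begin{lemma}\label{lem:exceptional}
The Hausdorff dimensions of $\Sigma$ and $\Nn$ are at most $nd-1$ and $nd-d$, respectively.
\end{lemma}

\begin{proof}
The critical values are handled by Federer's theorem. Of any two edges at a terminal, at least one is outgoing, and its initial velocity can be varied while the other edge stays fixed. So the condition that their angle equals $2\pi/3$ defines a smooth hypersurface in $\Rr(T)$, whose image has dimension at most $nd-1$.

If we erase the label of a terminal of degree three in a Steiner tree, we get a stationary network with $n-1$ terminals. Hence $\Nn$ is covered by finitely many smooth images of manifolds of dimension $(n-1)d$.
\end{proof}

The next compactness statement is standard; compare~\cite{ES} for $\R^d$.

\begin{lemma}\label{lem:limit}
Let $P_j\to P$ in $\PP$, and let $S_j$ be a Steiner tree for $P_j$. Along a subsequence, the trees $S_j$ have a common topology $T$, and the initial points and velocities of their edges converge. The limit map $g\colon T\to M$ induces a homeomorphism from $\bar T$ onto a Steiner tree for $P$, where $\bar T$ is obtained from $T$ by contracting the edges on which $g$ is constant.
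\end{lemma}

\begin{proof}
The function $L$ is continuous, since $|L(P)-L(P')|\le\sum_i\dist(p_i,p_i')$. So the trees stay in a compact set and have bounded lengths, and the subsequence exists. The lengths of the edges of $g$ add up to $L(P)$, while $g(T)$ is a compact connected set containing $P$. Hence $g(T)$ is a Steiner tree and no arc of it is covered twice. In particular, edges with a common vertex in $\bar T$ leave it in different directions, so the map $\bar T\to g(T)$ is locally injective. A locally injective continuous map between finite trees is injective.
\end{proof}

\subsection{The dimension of the ambiguous set}

We start with the lower bound. The idea of separating the configuration space is taken from~\cite{BCRT}.

\begin{lemma}\label{lem:lower}
If $n\ge4$, then $\HH^{nd-1}(\Aa)>0$.
\end{lemma}

\begin{proof}
Let $\tau=ij|kl$ be one of the three partitions of $\{1,2,3,4\}$ into pairs. Say that a Steiner tree \textit{respects} $\tau$ if its arcs $[p_i,p_j]$ and $[p_k,p_l]$ have at most one common point.

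If some edge separates two of the points $p_1,\dots,p_4$ from the other two, then the tree respects exactly one partition. Otherwise, orient each edge towards the side containing at least three of these points, and let $o$ be a vertex with no outgoing edges. Each branch at $o$ contains at most one of the four points. So $o$ is one of them and has degree three, and the tree respects all three partitions.

Let $F_\tau\subset\PP$ be the set of configurations having a Steiner tree that respects $\tau$. These sets cover $\PP$. They are closed in $\PP$ by Lemma~\ref{lem:limit}, and their pairwise intersections lie in $\Aa\cup\Nn$. Hence the sets $B_\tau=\PP\setminus\bigcup_{\tau'\ne\tau}F_{\tau'}$ are open and disjoint, and they cover $\PP\setminus(\Aa\cup\Nn)$.

Take a chart $U\cong\R^d$ and a geodesic segment in $U$ that is the only shortest path between its ends. Put all terminals on it, with $p_i,p_j,p_k,p_l$ in this order and $p_i,p_l$ at the ends. The segment is the only Steiner tree, and it respects only $ij|kl$. So each $B_\tau$ meets $U^n\cong\R^{nd}$.

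Choose two balls of equal radius in $U^n$ lying in two different sets $B_\tau$. Every segment joining them meets $Z=U^n\setminus\bigcup_\tau B_\tau$. So the projection of $Z$ along the line of centers contains an $(nd-1)$-dimensional ball, and $\HH^{nd-1}(Z)>0$. Finally, $Z\subset\Aa\cup\Nn\cup(M^n\setminus\PP)$, and the last two sets have dimension at most $nd-d\le nd-2$.
\end{proof}

\begin{lemma}\label{lem:upper}
The set $\Aa$ is covered by countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
Let $S$ be a Steiner tree for $P$, and let $\rho>0$ be small. For $P'$ close to $P$, replace the geodesic from $p_i$ to $\exp_{p_i}(\rho a)$ by the shortest geodesic from $p_i'$ to the same point, for every $i$ and every $a\in D_S(p_i)$. The new set is connected and contains $P'$, so
\begin{equation}\label{eq:variation}
L(P')\le L(P)+\sum_{i=1}^n\ \sum_{a\in D_S(p_i)}\bigl(\dist(p_i',\exp_{p_i}(\rho a))-\rho\bigr).
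\end{equation}
The right-hand side is smooth near $P'=P$. At this point it equals $L(P)$, and its gradient is $-(\eta_S(p_1),\dots,\eta_S(p_n))$. By Theorem~\ref{rigidity}, different Steiner trees give different gradients. Thus, in any chart, $L$ has two different supergradients at each point of $\Aa$. Apply Lemma~\ref{lem:supergradients} in countably many charts.
\end{proof}

\begin{lemma}\label{lem:closure}
The closure of $\Aa$ in $\PP$ is contained in $\Aa\cup\Sigma$.
\end{lemma}

\begin{proof}
Let $P\in\PP\setminus(\Aa\cup\Sigma)$, and let $S$ be its Steiner tree. Since $P\notin\Sigma$, no angle of $S$ at a terminal equals $2\pi/3$. In particular, $S$ has no terminal of degree three. Let $P_j\to P$, let $S_j$ be Steiner trees for $P_j$, and pass to a subsequence as in Lemma~\ref{lem:limit}. Then $g(T)=S$.

We claim that no edge of $T$ is contracted. Otherwise, let $Q$ be a connected component of the union of the contracted edges, and let $k$ be the number of Steiner points in $Q$. The terminals of $P$ are distinct, so $Q$ contains at most one terminal. If it contains none, then $k\ge2$ and $Q$ becomes a vertex of degree $k+2\ge4$ in $S$, which is impossible. If it contains a terminal of degree $\delta$ in $T$, then $k\ge1$ and $Q$ becomes a terminal of degree $k+\delta$ in $S$. Hence $k=\delta=1$. The two remaining edges at the Steiner point of $Q$ form the angle $2\pi/3$ in every $S_j$, and so also in $S$. This is a contradiction, and the claim follows. Thus $T$ is the topology of $S$, and $S_j\to S$ in $\Rr(T)$.

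Suppose now that each $P_j$ has two different Steiner trees. Along a subsequence, both converge to $S$ in $\Rr(T)$. But $P$ is a regular value of $\pi_T$, so $\pi_T$ is injective near $S$. This contradiction shows that $P$ is not a limit of ambiguous configurations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give all the assertions about $\Aa$. By Lemmas~\ref{lem:closure} and~\ref{lem:exceptional}, passing to the closure adds a set of dimension at most $nd-1$.
\end{proof}

\section{Steiner trees in normed spaces and Finsler manifolds}\label{sec:finsler}

Outside the Riemannian setting, property (S2) is lost and Steiner points may have degree greater than three. The exchange argument still gives generic uniqueness.

\begin{prop}\label{finsler}
Let $M$ be a connected complete reversible Finsler manifold, or a finite-dimensional space with a strictly convex norm that is $C^1$ away from the origin. Then the set of ambiguous $n$-point configurations in $M$ is covered by countably many Lipschitz hypersurfaces.
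\end{prop}

\begin{proof}
Property (S1) holds by~\cite{PS}, and Section~\ref{subsec:pieces} applies without change. For a unit vector $a$ let $a^\flat$ be the differential of the norm at $a$. This is the only covector of dual norm $1$ with $a^\flat(a)=1$, and the map $a\mapsto a^\flat$ is odd and injective. Put $\eta_S(x)=\sum_{a\in D_S(x)}a^\flat$.

If a short geodesic leaves $x$ in the direction $a$, then the distance to its other end has differential $-a^\flat$ at $x$. Moving a non-terminal point $x$ therefore gives (S3). We may also move the common end of just two edges at $x$ and join it back to $x$. This gives the familiar condition
\begin{equation}\label{eq:split}
\|a^\flat+b^\flat\|_*\le1\qquad\text{for distinct }a,b\in D_S(x).
\end{equation}
By~\eqref{eq:variation} and Lemma~\ref{lem:supergradients}, outside countably many Lipschitz hypersurfaces all Steiner trees for $P$ have the same covectors $\eta(p_i)$. Suppose that such a $P$ has Steiner trees $S_1\ne S_2$. Fix $v\in V$, take $y\in C_v$ as in Lemma~\ref{lem:pieces}(i), and put $A=D_{S_1}(y)$, $B=D_{S_2}(y)$. For every admissible $\sigma$ we have $\eta_{S^+}(y)=\eta_{S^-}(y)$, that is,
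\[
\sum_{a\in A\triangle B}\sigma_{K(a)}\,a^\flat=0.
\]
This vector equation makes $v$ rigid unless $A\mathbin\triangle B\subset\{a,-a\}$ for some $a$. In the latter case, the equality $\eta_{S_1}(y)=\eta_{S_2}(y)$ forces one of the sets, say $A$, to be the disjoint union of $B$ and $\{a,-a\}$. Take $b\in B$. By~\eqref{eq:split} we have $\|b^\flat\pm a^\flat\|_*\le1$. Evaluating at $b$ gives $a^\flat(b)=0$. Then $b^\flat+a^\flat$ has dual norm $1$ and equals $1$ at $b$, contrary to the uniqueness of $b^\flat$. So all vertices are rigid, which contradicts Lemma~\ref{lem:nonrigid}.
\end{proof}

\section{Locally minimal trees in Euclidean space}\label{sec:local}

\subsection{Proof of Theorem~\ref{local}}

Let $M=\R^d$ with $d\ge3$. In the construction of Section~\ref{subsec:networks}, each vector $\xi$ now runs over a connected sphere $S^{d-2}$. Hence $\Rr(T)$ is a \emph{connected} real analytic manifold, and the positions of the vertices and the directions and lengths of the edges are analytic functions on it. This connectedness, which fails in the plane, takes the place of Oblakov's theorem.

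For a network in $\Rr(T)$ let $\eta_i$ be the sum of the unit directions of the edges at terminal $i$. For $X\subset\{1,\dots,n\}$ put $\eta_X=\sum_{i\in X}\eta_i$. Call $X$ a \textit{split} of $T$ if it is the set of all labels on one side of some edge. Summing the unit directions over all vertices on that side, we see that $\eta_X$ is the direction of this edge, oriented away from $X$.

\begin{lemma}\label{lem:splits}
A non-empty proper subset $X\subset\{1,\dots,n\}$ is a split of $T$ if and only if $|\eta_X|=1$ on all of $\Rr(T)$.
\end{lemma}

\begin{proof}
We have just seen one implication. Suppose that $X$ is not a split. By Menger's theorem, $T$ contains two edge-disjoint paths that start at terminals in $X$ and end at terminals outside $X$. For an oriented edge $e$ put $h(e)=\sqrt3/2$ if one of the paths traverses it forwards, $h(e)=-\sqrt3/2$ if backwards, and $h(e)=0$ otherwise. A Steiner point has degree three, so it lies on at most one of the paths. The values of $h$ on the edges leaving it are thus either $0,0,0$ or $0,\sqrt3/2,-\sqrt3/2$ in some order.

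Fix a unit vector $\zeta$. We build a network from the root outwards so that the direction $u_e$ of each oriented edge satisfies $\langle u_e,\zeta\rangle=h(e)$. At a terminal there are no constraints. At a Steiner point one of the three directions, say $a$, is already chosen.

If all three values of $h$ are zero, we complete $a$ to a triple with zero sum inside $\zeta^\perp$, which is possible as $d\ge3$. Otherwise we complete it in the plane spanned by $a$ and $\zeta$. The angle $\theta$ between $a$ and $\zeta$ is $\pi/6$, $\pi/2$ or $5\pi/6$. In each case the numbers $\cos\theta$ and $\cos(\theta\pm2\pi/3)$ are $0,\sqrt3/2,-\sqrt3/2$ in some order, so the two new directions can be assigned to the two new edges as required.

In the resulting network each of the two paths contributes $\sqrt3/2$ to $\langle\eta_X,\zeta\rangle$. Hence $|\eta_X|\ge\sqrt3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
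The lower bound follows from Theorem~\ref{main}. For the upper bound, Lemma~\ref{lem:exceptional} allows us to ignore $\Sigma$. The regular points of the maps $\pi_T$ are covered by the images of countably many analytic local inverses of these maps. Take two of them, $g_1$ and $g_2$, with values in $\Rr(T_1)$ and $\Rr(T_2)$. Let $U$ be a connected component of the intersection of their domains, and let $L_k(P)$ be the length of $g_k(P)$.

If $L_1\not\equiv L_2$ on $U$, then by analyticity the set $\{L_1=L_2\}$ has dimension at most $nd-1$. It is therefore enough to show that $L_1\equiv L_2$ on $U$ implies $T_1=T_2$ and $g_1\equiv g_2$ on $U$.

The directions at each Steiner point have zero sum, so $\nabla_{p_i}L_k=-\eta_i\circ g_k$. Hence $\eta_i\circ g_1=\eta_i\circ g_2$ on $U$ for all $i$. If $X$ is a split of $T_1$, then $|\eta_X|^2=1$ on the open set $g_2(U)$, and so on the whole connected analytic manifold $\Rr(T_2)$. By Lemma~\ref{lem:splits}, $X$ is a split of $T_2$. By symmetry, $T_1$ and $T_2$ have the same splits. A tree in which all vertices of degree at most two are labelled is determined by its splits (Buneman's theorem, see~\cite[Theorem~3.1.4]{SS}). Thus $T_1=T_2$.

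Corresponding edges of $g_1(P)$ and $g_2(P)$ have the same direction, namely $\eta_X$ for their split $X$. Each Steiner point is the intersection of the two non-parallel lines that carry its outgoing edges. Induction from the leaves to the root now shows that the Steiner points of the two networks coincide. Hence $g_1(P)=g_2(P)$.
\end{proof}

\subsection{Example of distinct codirected trees in $\R^3$}

A regular hexagon with six radial legs can be dilated without changing the legs near their ends; the union of two such networks appears in~\cite{Cher}. We place three of these pairs in three planes so that all six cycles can be cut along common segments.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $\ell_1,\ell_2,\ell_3$ be the vertical lines through the vertices of a horizontal equilateral triangle with side $3\sqrt3/2$. Indices are taken modulo $3$. Let $\Pi_i$ be the plane through $\ell_i$ and $\ell_{i+1}$. Introduce Cartesian coordinates $(t,z)$ in $\Pi_i$, where $z$ is the height, so that $\ell_i=\{t=-\sqrt3\}$ and $\ell_{i+1}=\{t=\sqrt3/2\}$.

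For $k=1,2$ consider the regular hexagon in $\Pi_i$ with center $(0,0)$, circumradius $k$ and two vertical sides. Let $H_i^k$ consist of its sides and of the six radial segments joining its vertices to the circle $t^2+z^2=9$. Then
\begin{align*}
H_i^1\cap\ell_i&=\{z=\pm1\},& H_{i-1}^1\cap\ell_i&=\{|z|\le1/2\},\\
H_i^2\cap\ell_i&=\{|z|\le1\},& H_{i-1}^2\cap\ell_i&=\{z=\pm3/2\}.
\end{align*}
Since $\Pi_{i-1}\cap\Pi_i=\ell_i$, for each fixed $k$ the sets $H_1^k,H_2^k,H_3^k$ are pairwise disjoint.

The open segment $J_i=\ell_i\cap\{|z|<1/4\}$ lies inside a side of the hexagon of $H_{i-1}^1$ and inside a side of the hexagon of $H_i^2$. Put $G_i^k=H_i^k\setminus(J_1\cup J_2\cup J_3)$, see Fig.~\ref{fig:example}. Each $G_i^k$ is a tree with eight leaves and with all angles equal to $2\pi/3$. The two forests $G^k=G_1^k\cup G_2^k\cup G_3^k$ have the same $24$ leaves, namely the $18$ outer ends of the radial segments and the $6$ ends of the segments $J_i$. They coincide near each of these leaves.

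\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \r/\s in {1/0,2/8}{
  \begin{scope}[shift={(\s,0)}]
    \draw[dashed] (-1.732,-3.2) -- (-1.732,3.2) node[above]{$\ell_i$};
    \draw[dashed] (0.866,-3.2) -- (0.866,3.2) node[above]{$\ell_{i+1}$};
    \foreach \a in {30,90,...,330}{
      \draw[very thick,blue] (\a:\r) -- ({\a+60}:\r);
      \draw[very thick,blue] (\a:\r) -- (\a:3);
      \fill (\a:3) circle (2.5pt);
    }
  \end{scope}
}
\foreach \x in {0.866,6.268}{
  \draw[line width=3pt,white] (\x,-0.25) -- (\x,0.25);
  \fill (\x,0.25) circle (2.5pt);
  \fill (\x,-0.25) circle (2.5pt);
}
\end{tikzpicture}
\caption{The trees $G_i^1$ (left) and $G_i^2$ (right) in the plane $\Pi_i$.}
\label{fig:example}
\end{figure}

Both forests lie in the slab $|z|\le3$. They touch its boundary only at the leaves $q_i^\pm=(0,\pm3)\in\Pi_i$, whose edges are vertical. Join $q_1^+$ to $q_2^+$ by two equal segments that lie in a vertical plane and meet above the slab at the angle $2\pi/3$. The angles created at $q_1^+$ and $q_2^+$ also equal $2\pi/3$. At each of these three corners add a short third segment, so that the three directions have zero sum. All the new segments lie above the slab, apart from the points $q_1^+,q_2^+$. Join $q_2^-$ to $q_3^-$ in the same way below the slab.

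Let $S_k$ be the union of $G^k$ with these two connections. They link the three disjoint trees $G_1^k,G_2^k,G_3^k$ in a chain, so $S_k$ is an embedded tree, and all its angles equal $2\pi/3$. The trees $S_1$ and $S_2$ are different, have the same $24-4+6=26$ leaves, and coincide near them. Taking these leaves as the terminals finishes the proof.
\end{proof}

\end{document}
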